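\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\G{\mathbb G}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\title{Weak Dirichlet processes and convex decreasing functions of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(t,x)$ be convex in $x$ and decreasing in $t$. G.~Lowther asked whether $f(t,X(t))$ must be a semimartingale whenever $X$ is one. We show that the answer is no, even when $f$ is of class $C^{0,1}$ and $X$ is a square integrable martingale diffusion.\\
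We also determine by how much the property can fail. For continuous $f$ and $X$, the process $f(t,X(t))$ is the sum of a local martingale and an \emph{orthogonal} process, whose variation in the gauge $r/\log^\beta(e+1/r)$ is finite for every $\beta>1$. In our example this variation is infinite for every $\beta<1$.\\
Once the martingale part is identified, the remainder is controlled by a pairing of two Hilbert space valued paths whose quadratic variations are finite in dual norms.
\end{abstract}

\medskip
{\bf 2020 AMS Math Classification:} 60H05, 60G44, 60G17, 60J60, 26B25.

\section{Introduction}

The study of the functions that preserve semimartingales goes back to It\^o's formula and to its extension by Tanaka and Meyer. For functions of one real variable the answer is known: they are the differences of convex functions, see \cite{CJPS,Protter}. Time dependent functions are less well understood. If $f(t,x)$ is convex in $x$ and \emph{increasing} in $t$, and $X$ is a bounded martingale, then $f(t,X(t))$ is a submartingale by Jensen's inequality. In applications one usually meets the opposite monotonicity. For instance, under standard assumptions, the solution of $\partial_tf+\frac12\sigma^2\partial^2_{xx}f=0$ with a convex terminal condition is convex in $x$ and \emph{decreasing} in $t$, see \cite{EJS}. The two drift terms of It\^o's formula then have opposite signs, and Jensen's inequality gives no information. The following question was raised by Lowther \cite{LowtherQ}.

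\begin{Question}\label{q:Lowther}
Let $f(t,x)$ be convex in $x$, and right-continuous and decreasing in $t$. Is $f(t,X(t))$ a semimartingale for every real semimartingale $X$?
\end{Question}

We recall two notions that will be used to answer it. The covariation of two continuous real processes is the limit in probability, when it exists, of
\[
[Y,Z](t):=\lim_{\epsilon\to0^+}\frac1\epsilon\int_0^t\big(Y(s+\epsilon)-Y(s)\big)\big(Z(s+\epsilon)-Z(s)\big)\ud s .
\]
For semimartingales it is the usual bracket, see \cite{RV}. The next definition, from \cite{ER,GR}, extends F\"ollmer's Dirichlet processes \cite{Follmer}, for which one requires $[A,A]=0$.

\begin{Definition}\label{def:wd}
A continuous adapted process $A$ is {\bf martingale-orthogonal} if $[A,N]=0$ for every continuous local martingale $N$. A process $Y$ is a {\bf weak Dirichlet process} if $Y=Y(0)+N+A$, with $N$ a continuous local martingale, $A$ martingale-orthogonal and $N(0)=A(0)=0$. We call $A$ the {\bf orthogonal part} of $Y$.
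\end{Definition}

\begin{Definition}\label{def:var}
For $\beta\ge0$ set $\Phi_\beta(r):=r/\log^\beta(e+1/r)$ if $r>0$, and $\Phi_\beta(0):=0$. For $A\colon[0,T]\to\R$ we define
\[
\Var_\beta(A):=\sup\Big\{\sum_{k=1}^n\Phi_\beta\big(|A(t_k)-A(t_{k-1})|\big)\ :\ n\ge1,\ 0\le t_0<\dots<t_n\le T\Big\}.
\]
\end{Definition}

Thus $\Var_0$ is the total variation. A bounded function with $\Var_\beta<\infty$ for some $\beta$ has finite $p$-variation for every $p>1$.

The closest earlier results are due to Lowther. In \cite{LowtherAP} he proved, for a class of functions containing those of Question \ref{q:Lowther}, that $f(t,X(t))$ is the sum of a stochastic integral and a process with zero continuous quadratic variation. In \cite{LowtherQ} he reformulated the question in several ways. One of them asks whether a convex decreasing function is, locally, a difference of two convex increasing ones. In \cite{LowtherC} he proposed a possible counterexample, supported by numerical evidence but without proof. We know of no answer in the literature.

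\subsection*{The contributions of the work}

We answer Question \ref{q:Lowther} in the negative and we find the critical gauge for the orthogonal part.
\begin{itemize}
\item[(i)] If $f$ is continuous, convex in $x$ and decreasing in $t$, and $X$ is a continuous semimartingale, then $f(t,X(t))$ is a weak Dirichlet process whose orthogonal part satisfies $\Var_\beta(A)<\infty$ a.s.\ for every $\beta>1$ (Theorem \ref{th:upper}). In the continuous setting this improves the zero quadratic variation obtained in \cite{LowtherAP}.
\item[(ii)] There are such a function $f$, of class $C^{0,1}$, and a square integrable martingale diffusion $X$ for which $\Var_\beta(A)=\infty$ a.s.\ for every $\beta<1$ (Theorem \ref{th:counter}). In particular $f(t,X(t))$ is not a semimartingale.
\item[(iii)] The answer to Question \ref{q:Lowther} is positive, for continuous $f$ and $X$, if $f$ is Lipschitz in $t$ or $\partial_xf$ is Lipschitz in $x$. No weaker modulus of continuity suffices, even if it is imposed on both (Remark \ref{rm:Lip} and Proposition \ref{pr:modulus}).
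\end{itemize}
The deterministic form of the question also has a negative answer (Corollary \ref{cor:dc}). We do not decide the borderline case $\beta=1$.

Our arguments are related to the work of Fabbri and Russo \cite{FR} on convolution type processes, which builds on \cite{DGR,GR}. There are two points of contact. The first is that the martingale part of $f(t,X(t))$ can be identified from $\partial_xf$ alone. Question \ref{q:Lowther} then becomes a question about the paths of the orthogonal part. The second is that an infinite dimensional path with no quadratic variation in its natural norm may have one in the dual $\nu_0^*$ of a space of more regular test functions. In \cite{FR} the path is a mild solution and $\nu_0$ is the domain of the adjoint generator. Here the path is the flow of marginal laws of $X$, and $\nu_0$ is a Sobolev space. The increments of $t\mapsto f(t,\cdot)$ turn out to be square summable in $\nu_0$. The mean variation of $A$ is therefore governed by a Young integral \cite{Young} at the critical exponents $(2,2)$, and this explains the logarithm. The idea of pairing $f$ with the potential function of the marginals and integrating by parts is Lowther's \cite{LowtherAP,LowtherB}.

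Here is an informal description of the example. Let $X$ be a smooth martingale diffusion and $g(t,x):=\frac12\E|X(t)-x|$. The four functions
\[
a=-\partial_tf,\qquad b=\partial_tg,\qquad p=\partial^2_{xx}f,\qquad q=\partial^2_{xx}g
\]
are non-negative, and the mean variation of $A$ is $\iint|bp-aq|$. We look for approximate solutions of $a+ib=q+ip$, which is the free Schr\"odinger equation for $g+if$. Adding faster and faster plane waves makes the point $a+ib$ move like a planar Brownian motion, and the only constraint is that it stay in the positive quadrant. The exit time of a quadrant has infinite mean, see \cite{Burkholder}, so $\iint aq$ can be made arbitrarily large. The use of localized fast oscillations goes back to Nash \cite{Nash}. Related ways of turning martingales into counterexamples in analysis are found in \cite{Bourgain,CFM}.

\bigskip

The paper is organized as follows. Section \ref{sec:wd} reduces the problem to the orthogonal part. Section \ref{sec:upper} contains the estimates in dual norms and the positive result. Section \ref{sec:counter} is devoted to the counterexample. Appendix \ref{app} contains an estimate for a random walk in a quadrant.

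\section{Weak Dirichlet decompositions}\label{sec:wd}

\subsection{Setting and notation}

We fix $T>0$ and a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t),\mathbb P)$ satisfying the usual conditions. Processes are indexed by $[0,T]$ and kept constant after $T$. The words increasing and decreasing are meant in the wide sense. A continuous semimartingale is written $X=X(0)+M+V$, where $M$ is a continuous local martingale, $V$ is continuous with finite variation and $M(0)=V(0)=0$. We write $[M]:=[M,M]$, and $|V|(t)$ is the variation of $V$ on $[0,t]$. A function $f$ is of class $C^{0,1}$ if $f$ and $\partial_xf$ are jointly continuous.

\begin{Lemma}\label{lm:basic}
\begin{itemize}
\item[(i)] Let $A$ be continuous and adapted, with $\Var_\beta(A)<\infty$ a.s.\ for some $\beta\ge0$. Then $[A,A]=0$ and $A$ is martingale-orthogonal.
\item[(ii)] The decomposition in Definition \ref{def:wd} is unique.
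\item[(iii)] A weak Dirichlet process is a semimartingale if and only if its orthogonal part satisfies $\Var_0(A)<\infty$ a.s.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $m_\epsilon:=\sup_s|A(s+\epsilon)-A(s)|$. Then
\begin{align*}
\frac1\epsilon\int_0^T|A(s+\epsilon)-A(s)|^2\ud s&=\frac1\epsilon\int_0^\epsilon\sum_{k\ge0}|A(s+(k+1)\epsilon)-A(s+k\epsilon)|^2\ud s\\
&\le\Var_\beta(A)\sup_{0<r\le m_\epsilon}\frac{r^2}{\Phi_\beta(r)},
\end{align*}
which tends to zero. The Cauchy--Schwarz inequality completes the proof of (i). A martingale-orthogonal continuous local martingale has zero bracket and is therefore constant. This gives (ii). By (i), the canonical decomposition of a continuous semimartingale is a weak Dirichlet decomposition, so (iii) follows from (ii).
\end{proof}

\subsection{The $C^{0,1}$ case}

We use the following chain rule. It is the case $H=\nu_0=\R$ of the Fukushima type theorem in Section 3 of \cite{FR}, and in this scalar form it is Proposition 3.10 of \cite{GR}.

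\begin{Theorem}\label{th:FR}
Let $X=X(0)+M+V$ be a continuous semimartingale and let $f$ be of class $C^{0,1}$. Then $f(t,X(t))$ is a weak Dirichlet process with orthogonal part
\[
A(t)=f(t,X(t))-f(0,X(0))-\int_0^t\partial_xf(s,X(s))\ud M(s).
\]
\end{Theorem}

\section{Quadratic variation in dual norms and the orthogonal part}\label{sec:upper}

\subsection{Two Hilbert space valued paths}\label{sub:paths}

In this subsection we fix $R>3$ and $L>0$, and we assume the following.
\begin{description}
\item[H1] $X$ is a continuous semimartingale with $|X|\le R-3$ and $\E\big([M](T)+|V|(T)\big)<\infty$.
\item[H2] $f\colon[0,T]\times\R\to\R$ is continuous, convex in $x$ and decreasing in $t$. There is a constant $\ell_0$ such that $f(t,x)=L|x|+\ell_0$ whenever $|x|\ge R-1$.
\end{description}
In particular $f$ is $L$-Lipschitz in $x$. Let $I:=(-R,R)$ and let $|\cdot|_2$ be the norm of $L^2(I)$. We set $\nu_0:=H^1_0(I)$, with norm $|u|_{\nu_0}:=|u'|_2$. Every finite measure on $I$ belongs to $\nu_0^*$. We define
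\[
\F(t):=f(0,\cdot)-f(t,\cdot)\in\nu_0,\qquad \G(t):=\text{law of }X(t)\in\nu_0^*.
\]
For a path $\mathbb Y$ in a normed space we put $v_2(\mathbb Y):=\sup\big(\sum_k|\mathbb Y(t_k)-\mathbb Y(t_{k-1})|^2\big)^{1/2}$, the supremum being over all partitions of $[0,T]$. In the total variation norm $v_2(\G)$ can be infinite, for instance when $X$ is deterministic and not constant. In $\nu_0^*$ it is always finite, as a consequence of the next lemma.

\begin{Lemma}\label{lm:energy}
Let $h_0\le h_1\le\dots\le h_n$ be convex functions on $\R$, with slope $-\lambda$ on $(-\infty,-R+1)$ and slope $\lambda$ on $(R-1,\infty)$. Then
\[
\sum_{k=1}^n|h_k'-h_{k-1}'|_2^2\le2R\lambda^2+2\lambda\big((h_n-h_0)(R)+(h_n-h_0)(-R)\big).
\]
\end{Lemma}
\begin{proof}
Let $\gamma:=h_k-h_{k-1}\ge0$. Its derivative vanishes near $\pm R$, and $h_k''$ and $h_{k-1}''$ are positive measures. Two integrations by parts give
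\begin{align*}
|\gamma'|_2^2=\int_I\gamma\ud(h_{k-1}''-h_k'')&\le\int_I\gamma\ud(h_{k-1}''+h_k'')\\
&=2\lambda\big(\gamma(R)+\gamma(-R)\big)+|h_{k-1}'|_2^2-|h_k'|_2^2 .
\end{align*}
We sum over $k$ and use $|h_0'|_2^2\le2R\lambda^2$.
\end{proof}

\begin{Proposition}\label{pr:qv}
We have $v_2(\F)^2\le2RL^2$ in $\nu_0$ and $v_2(\G)^2\le R/2+\E|V|(T)$ in $\nu_0^*$.
\end{Proposition}
\begin{proof}
For $\F$, apply Lemma \ref{lm:energy} with $\lambda=L$ to the functions $f(t_k,\cdot)$, taken in reverse order.

For $\G$, define $g(t,x):=\frac12\E|X(t)-x|+\frac12\E|V|(t)$. This function is convex in $x$ and $\partial^2_{xx}g(t,\cdot)=\G(t)$. It is increasing in $t$: for $s<t$, Jensen's inequality gives
\begin{align*}
\E|X(t)-x|&\ge\E|X(s)+M(t)-M(s)-x|-\E|V(t)-V(s)|\\
&\ge\E|X(s)-x|-\E\big(|V|(t)-|V|(s)\big).
\end{align*}
For $u\in\nu_0$ we have $\langle u,\G(t)\rangle=-\int_Iu'\,\partial_xg(t,\cdot)\ud x$. Hence
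\[
|\G(t)-\G(s)|_{\nu_0^*}\le|\partial_xg(t,\cdot)-\partial_xg(s,\cdot)|_2 .
\]
Since $g(t,R)+g(t,-R)=R+\E|V|(t)$, Lemma \ref{lm:energy} with $\lambda=1/2$ gives the claim.
\end{proof}

Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a partition. We set $f^\pi(t,\cdot):=f(t_{k-1},\cdot)$ for $t\in[t_{k-1},t_k)$, and $f^\pi(T,\cdot):=f(T,\cdot)$. For $s\in(t_{k-1},t_k]$, let $H^\pi(s)$ be the left derivative of $f(t_{k-1},\cdot)$ at $X(s)$. The It\^o--Tanaka formula, applied on each interval of $\pi$, gives
\begin{equation}\label{eq:tanaka}
\begin{split}
f^\pi(t,X(t))&=f(0,X(0))+\int_0^tH^\pi\ud M+A^\pi(t),\\
A^\pi(t)&:=\int_0^tH^\pi\ud V+K^\pi(t)-J^\pi(t).
\end{split}
\end{equation}
Here $K^\pi$ is continuous and increasing with $K^\pi(0)=0$, and
\[
J^\pi(t):=\sum_{k\ge1:\,t_k\le t}\big(f(t_{k-1},X(t_k))-f(t_k,X(t_k))\big)
\]
is increasing as well.

\begin{Proposition}\label{pr:log}
There is a constant $C$, independent of $\pi$, such that
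\[
\E\,\Var_0(A^\pi)\le C(1+\log n).
\]
\end{Proposition}
\begin{proof}
We have
\[
\E J^\pi(T)=\Sigma(\pi):=\sum_{k=1}^n{}_{\nu_0}\big\langle\F(t_k)-\F(t_{k-1}),\G(t_k)\big\rangle_{\nu_0^*}.
\]
Removing an interior point $t_k$ from $\pi$ changes this sum by
\[
\big\langle\F(t_k)-\F(t_{k-1}),\G(t_{k+1})-\G(t_k)\big\rangle .
\]
By the Cauchy--Schwarz inequality, removing all the interior points of odd index changes it by at most $v_2(\F)v_2(\G)$. This operation leaves $\lceil n/2\rceil$ intervals, so after $\lceil\log_2n\rceil$ repetitions only $\{0,T\}$ remains. Therefore
\[
\E J^\pi(T)\le\sup_x\F(T)(x)+v_2(\F)\,v_2(\G)\,\lceil\log_2n\rceil,
\]
and Proposition \ref{pr:qv} bounds the last term. Since $|H^\pi|\le L$, taking expectations in \eqref{eq:tanaka} gives
\begin{equation}\label{eq:KJ}
\big|\E K^\pi(T)-\E J^\pi(T)\big|\le2\sup_{[0,T]\times I}|f|+L\,\E|V|(T).
\end{equation}
We conclude because $\Var_0(A^\pi)\le L|V|(T)+K^\pi(T)+J^\pi(T)$.
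\end{proof}

\subsection{The variation of the orthogonal part}

We can now prove the positive result. No differentiability of $f$ is assumed.

\begin{Theorem}\label{th:upper}
Let $f\colon[0,T]\times\R\to\R$ be continuous, convex in $x$ and decreasing in $t$, and let $X=X(0)+M+V$ be a continuous semimartingale. Then $f(t,X(t))$ is a weak Dirichlet process,
\begin{equation}\label{eq:dec}
f(t,X(t))=f(0,X(0))+\int_0^tH\ud M+A(t),
\end{equation}
where $H$ is predictable and $H(s)$ is a subgradient of $f(s,\cdot)$ at $X(s)$, $\mathrm d[M]\otimes\mathrm d\mathbb P$-a.e. Almost surely, $\Var_\beta(A)<\infty$ for every $\beta>1$.
\end{Theorem}
\begin{proof}
By Lemma \ref{lm:basic}(i) it is enough to construct $H$ and $A$ with the stated properties.

\emph{Step 1.} We reduce to {\bf H1} and {\bf H2}. Let $\tau_l$ be the first time at which $|X|+[M]+|V|$ is at least $l$, with $\tau_l=T$ if there is no such time. The process $X(\cdot\wedge\tau_l)1_{\{|X(0)|<l\}}$ satisfies {\bf H1} with $R=l+3$. Suppose that the theorem holds for these processes. By Lemma \ref{lm:basic}, the decompositions obtained for $l$ and $l+1$ have the same martingale part on $[0,\tau_l]$, so they can be glued together. Almost surely $\tau_l=T$ for large $l$, and the theorem follows for $X$. We may therefore assume {\bf H1}.

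Set $B:=\sup\{|f(t,x)|:t\le T,\ |x|\le R\}$, $L:=2B+1$ and $\ell(x):=L(|x|-R+2)-B$. Then $\ell\le f$ for $|x|\le R-2$, and $\ell>f$ for $R-1\le|x|\le R$. We replace $f$ by $\max(f,\ell)$ for $|x|\le R$ and by $\ell$ for $|x|>R$. The new function satisfies {\bf H2} and agrees with $f$ near the range of $X$.

\emph{Step 2.} For $j\ge0$ let $\epsilon_j:=2^{-2^j}$. We define a partition $\pi_j$ by letting $t_k$ be the first time $t>t_{k-1}$ at which $\sup_x\big(f(t_{k-1},x)-f(t,x)\big)=\epsilon_j$, or $T$ if there is no such time. This difference is non-negative, $2L$-Lipschitz and supported in $I$. Hence each step, except possibly the last, lowers $\int_If(t,x)\ud x$ by at least $\epsilon_j^2/(2L)$. So $\pi_j$ has at most $C\epsilon_j^{-2}$ intervals. Writing $f^j,H^j,A^j$ for $f^{\pi_j},H^{\pi_j},A^{\pi_j}$, we get from Proposition \ref{pr:log}
\begin{equation}\label{eq:Aj}
\sup|f^j-f|\le\epsilon_j,\qquad\E\,\Var_0(A^j)\le C2^j .
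\end{equation}

\emph{Step 3.} The semimartingale $Z(t):=(f^{j+1}-f^j)(t,X(t))$ is bounded by $2\epsilon_j$ and vanishes at $0$ and at $T$. Thus $[Z](T)=-2\int_0^TZ(s-)\ud Z(s)$, and
\[
\E\int_0^T(H^{j+1}-H^j)^2\ud[M]\le\E[Z](T)\le4\epsilon_j\,\E\,\Var_0(A^{j+1}-A^j)\le C2^j\epsilon_j .
\]
It follows that $H^j$ converges in $L^2(\mathrm d[M]\otimes\mathrm d\mathbb P)$ to a predictable process $H$, and that $\E\int_0^T(H-H^j)^2\ud[M]\le C2^j\epsilon_j$. Now $H^j(s)$ is a subgradient at $X(s)$ of a function that is uniformly $\epsilon_j$-close to $f(s,\cdot)$. Passing to an a.e.\ convergent subsequence, we see that $H(s)$ is a subgradient of $f(s,\cdot)$ at $X(s)$. We define the continuous process $A$ by \eqref{eq:dec}. By Doob's inequality,
\begin{equation}\label{eq:AAj}
\E\sup_t|A(t)-A^j(t)|^2\le C2^j\epsilon_j .
\end{equation}

\emph{Step 4.} Put $\vartheta_j:=\epsilon_j^{1/4}$. By \eqref{eq:Aj}, \eqref{eq:AAj} and the Borel--Cantelli lemma, there is a.s.\ an index $j_0$ such that
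\[
\sup_t|A(t)-A^j(t)|\le\vartheta_j/4\quad\text{and}\quad\Var_0(A^j)\le j^22^j\qquad\text{for all }j\ge j_0 .
\]
Consider any partition and denote by $\Delta$ the increments along it. If $j\ge j_0$ and $|\Delta A|>\vartheta_j$, then $|\Delta A|\le2|\Delta A^j|$. If moreover $|\Delta A|\le\vartheta_{j-1}$, then $\Phi_\beta(|\Delta A|)\le C_\beta2^{-j\beta}|\Delta A|$. Sorting the increments by size, and using $\Phi_\beta(r)\le r$ for those larger than $\vartheta_{j_0}$, we obtain
\[
\sum\Phi_\beta(|\Delta A|)\le2j_0^22^{j_0}+2C_\beta\sum_{j>j_0}j^22^{j(1-\beta)} .
\]
The right-hand side does not depend on the partition and is finite for $\beta>1$.
\end{proof}

\begin{Remark}\label{rm:Lip}
Suppose in addition that, locally uniformly, $f$ is Lipschitz in $t$ or $\partial_xf$ is Lipschitz in $x$. After the reduction of Step 1 we have $J^\pi(T)\le CT$ in the first case and $K^\pi(T)\le C[M](T)$ in the second. By \eqref{eq:KJ}, $\E\,\Var_0(A^\pi)$ is then bounded in $\pi$. Fatou's lemma shows that $A$ has finite variation, so $f(t,X(t))$ is a semimartingale.
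\end{Remark}

\section{The case of martingale diffusions}\label{sec:counter}

\subsection{A pair of convex functions with a large pairing}

We write $\square:=(0,1)^2$, with coordinates $(t,x)$. The constants in this subsection do not depend on $N$.

\begin{Proposition}\label{pr:block}
There are constants $c,C>0$ such that, for every large enough integer $N$, one can find real functions $\varphi,\psi\in C_c^\infty(\square)$ for which
\[
a:=1-\partial_t\varphi,\qquad b:=1+\partial_t\psi,\qquad p:=1+\partial^2_{xx}\varphi,\qquad q:=1+\partial^2_{xx}\psi
\]
have the following properties.
\begin{itemize}
\item[(i)] $1/2\le a,b,p,q\le2^N$. Moreover $|\varphi|\le1$ and $|\partial_x\varphi|\le1$.
\item[(ii)] The first order derivatives of $a,b,p,q$ are bounded by $N^{CN}$.
\item[(iii)] $\int_\square|bp-aq|\ge cN$.
\end{itemize}
\end{Proposition}
\begin{proof}
\emph{Step 1.} We construct one wave. Choose $\chi_0\in C_c^\infty(0,1)$ with $0\le\chi_0\le1$, $\chi_0=1$ on $[1/N,1-1/N]$ and $|\chi_0^{(l)}|\le CN^l$ for $l\le3$. Put $\chi(t,x):=\chi_0(t)\chi_0(x)$, $k:=2\pi N^3$ and
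\[
\mathsf e(t,x):=e^{i(kx+k^2t)},\qquad w:=-k^{-2}\chi\,\mathsf e .
\]
A direct computation gives
\[
i\partial_tw=\big(\chi-ik^{-2}\partial_t\chi\big)\mathsf e,\qquad
\partial^2_{xx}w=\big(\chi-2ik^{-1}\partial_x\chi-k^{-2}\partial^2_{xx}\chi\big)\mathsf e .
\]
Both functions equal $\chi\mathsf e+O(N^{-2})$.

Let $m:=N^5$ and divide $\square$ into $m^3$ rectangles of size $m^{-2}\times m^{-1}$, called \emph{cells of level $1$}. For such a cell $Q$, let $\zeta(Q)$ be the value of $\chi\mathsf e$ at its corner with the smallest coordinates. The oscillation of $\chi\mathsf e$ on $Q$ is $O(N^{-2})$. Hence, for large $N$,
\begin{equation}\label{eq:wave}
|\zeta(Q)|\le1,\qquad|i\partial_tw-\zeta(Q)|\le1/N,\qquad|\partial^2_{xx}w-\zeta(Q)|\le1/N\qquad\text{on }Q .
\end{equation}

We call $Q$ \emph{inner} if it is contained in $[1/N,1-1/N]^2$. The proportion of inner cells is $(1-2/N)^2$. Along a row of inner cells sharing the same time interval, $\zeta(Q)$ equals a constant of modulus one times $e^{2\pi il/N^2}$. Here $l$ runs over $N^5-2N^4$ consecutive integers, and this number is a multiple of $N^2$. So if $Q$ is chosen uniformly among the inner cells, $\zeta=\zeta(Q)$ satisfies
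\begin{equation}\label{eq:moments}
|\zeta|=1,\qquad\E\zeta=\E\zeta^2=0 .
\end{equation}

\emph{Step 2.} We iterate. The only cell of level $0$ is $\square$. A cell $Q$ of level $j-1$ is the image of $\square$ under a map $\iota_Q(t,x)=(t_Q+r^2t,x_Q+rx)$, with $r=m^{1-j}$. The cells of level $j$ are the sets $\iota_Q(Q')$, with $Q'$ of level $1$. We define $w_Q:=r^2\,w\circ\iota_Q^{-1}$ on $Q$ and $w_Q:=0$ elsewhere. This scaling leaves the values of $\partial_tw$ and $\partial^2_{xx}w$ unchanged.

A point of $\square$ outside the cell boundaries determines a sequence $Q_1',Q_2',\dots$ of cells of level $1$: the cell of level $j$ that contains it is $\iota_Q(Q_j')$, where $Q$ is the cell of level $j-1$ that contains it. Under Lebesgue measure the $Q_j'$ are independent and uniformly distributed. We put $\zeta_j:=\zeta(Q_j')$ and
\begin{equation}\label{eq:walk}
Z_0:=1+i,\qquad Z_j:=Z_{j-1}+\rho(Z_{j-1})\zeta_j,\qquad\rho(z):=\tfrac12\min(\mathrm{Re}\,z,\mathrm{Im}\,z).
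\end{equation}
Then $Z_j$ is constant on the cells of level $j$, and its real and imaginary parts lie in $[2^{-j},(3/2)^j]$. With $\theta:=1-1/N$ we define functions $U_j\in C_c^\infty(\square;\mathbb C)$ by
\[
U_0:=0,\qquad U_j:=U_{j-1}+\theta^{j-1}\sum_{Q\text{ of level }j-1}\rho\big(Z_{j-1}|_Q\big)\,w_Q .
\]

Write $z\succeq z'$ if $z-z'$ has non-negative real and imaginary parts. We claim that, almost everywhere,
\begin{equation}\label{eq:order}
1+i+\mathcal DU_j\succeq\theta^jZ_j\qquad\text{for both }\mathcal D=i\partial_t\text{ and }\mathcal D=\partial^2_{xx}.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then \eqref{eq:wave} gives
\[
1+i+\mathcal DU_j\succeq\theta^{j-1}\big(Z_{j-1}+\rho(Z_{j-1})(\zeta_j+\varepsilon)\big)=\theta^{j-1}\big(Z_j+\rho(Z_{j-1})\varepsilon\big),
\]
with $|\varepsilon|\le1/N$. The real and imaginary parts of $Z_j$ are both at least $\rho(Z_{j-1})$. Hence $Z_j+\rho(Z_{j-1})\varepsilon\succeq\theta Z_j$, and \eqref{eq:order} follows.

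\emph{Step 3.} We define $\varphi$ and $\psi$ by $\psi+i\varphi:=\frac12U_N$. Then $a+ib=1+i+\frac i2\partial_tU_N$ and $q+ip=1+i+\frac12\partial^2_{xx}U_N$. By \eqref{eq:order},
\begin{equation}\label{eq:lower}
a+ib\succeq\tfrac12(1+i)+\tfrac12\theta^NZ_N,\qquad q+ip\succeq\tfrac12(1+i)+\tfrac12\theta^NZ_N\qquad\text{a.e.}
\end{equation}
By continuity this gives the lower bounds in (i). The upper bounds follow from $|\mathcal DU_N|\le\sum_{j=1}^N(3/2)^{j-1}$. Since $\partial^2_{xx}\varphi\ge-1$ and $\partial_x\varphi$ vanishes at $x=0$ and $x=1$, we have $|\partial_x\varphi|\le1$, and then $|\varphi|\le1$.

The derivatives of $w$ of order at most three are bounded by a fixed power of $N$. The first order derivatives of $\mathcal DU_N$ are therefore bounded by that power times $\sum_{j\le N}(3/2)^jm^{2j}$. This proves (ii).

\emph{Step 4.} The event that $Q_1',\dots,Q_N'$ are all inner has measure $(1-2/N)^{2N}$. Conditionally on it, $\zeta_1,\dots,\zeta_N$ are independent and satisfy \eqref{eq:moments}. By \eqref{eq:lower} and Lemma \ref{lm:walk},
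\[\int_\square aq\ge\tfrac14\theta^{2N}\int_\square(\mathrm{Re}\,Z_N)^2\ge\tfrac14\theta^{2N}(1-2/N)^{2N}c_0N\ge c'N .
\]
On the other hand $\int_\square\partial_t\varphi\,\partial^2_{xx}\varphi=-\frac12\int_\square\partial_t(\partial_x\varphi)^2=0$, so $\int_\square ap=1$. In the same way $\int_\square bq=1$. By the Cauchy--Schwarz inequality,
\[
\int_\square\min(aq,bp)\le\int_\square\sqrt{ap}\,\sqrt{bq}\le1 .
\]
Since $|bp-aq|\ge aq-\min(aq,bp)$, we obtain $\int_\square|bp-aq|\ge c'N-1$. This proves (iii).
\end{proof}

We extend $\varphi$ and $\psi$ to $[-1,1]\times\R$, by zero for $t\le0$ and with period $1$ in $x$. The functions $a,b,p,q$ are extended accordingly. We set
\[
\sigma_N:=\sqrt{2b/q},\qquad h_N:=-a+\tfrac12\sigma_N^2\,p=\frac{bp-aq}{q}.
\]
These functions are smooth and periodic in $x$, and $\sigma_N>0$.

\begin{Lemma}\label{lm:period}
There are $c_1>0$ and integers $C_1,N_0$ such that the following holds for $N\ge N_0$, with $\delta_N:=N^{-C_1N}$. Let $W$ be a Brownian motion and let $Y$ solve $\mathrm dY=\sigma_N(t,Y)\ud W$ on $[-1,1]$, starting from any point at time $-1$. For $1\le l\le1/\delta_N$ put
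\[
D_l:=\Big|\int_{(l-1)\delta_N}^{l\delta_N}h_N(s,Y(s))\ud s\Big|,\qquad\text{and let}\qquad S:=\sum_lD_l\,1_{\{D_l\ge\delta_N\}} .
\]
Then
\[
\E\int_{-1}^1\sigma_N^2(s,Y(s))\ud s\le6,\qquad S\le2\cdot4^N,\qquad\E S\ge c_1N .
\]
\end{Lemma}
\begin{proof}
We first show that, for $t\in[0,1]$ and every continuous $1$-periodic function $F\ge0$,
\begin{equation}\label{eq:density}
\frac12\int_0^1F(x)q(t,x)\ud x\le\E F(Y(t))\le2\int_0^1F(x)q(t,x)\ud x .
\end{equation}
We may assume that $F$ is smooth. Let $v$ be the smooth periodic solution of $\partial_sv+(b/q)\partial^2_{xx}v=0$ on $[0,t]$ with $v(t,\cdot)=F$. Then $v\ge0$ and $\E F(Y(t))=\E v(0,Y(0))$. Since $\partial_sq=\partial^2_{xx}b$,
\[
\frac{\mathrm d}{\mathrm ds}\int_0^1vq\ud x=\int_0^1\big(v\,\partial^2_{xx}b-b\,\partial^2_{xx}v\big)\ud x=0 .
\]
As $q(0,\cdot)=1$, it follows that $\int_0^1v(0,x)\ud x=\int_0^1F(x)q(t,x)\ud x$. On $[-1,0]$ we have $\sigma_N^2=2$. So $Y(0)$ modulo $1$ has the density
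\[
x\mapsto1+2\sum_{l\ge1}e^{-4\pi^2l^2}\cos\big(2\pi l(x-Y(-1))\big),
\]
which lies between $1/2$ and $2$. This proves \eqref{eq:density}.

From \eqref{eq:density} and Proposition \ref{pr:block}(iii) we get
\[
\E\int_{-1}^1\sigma_N^2(s,Y(s))\ud s\le2+4\int_\square b=6,\qquad\E\int_0^1|h_N(s,Y(s))|\ud s\ge\frac{cN}2 .
\]
Proposition \ref{pr:block}(i) gives $|h_N|\le2\cdot4^N$, and hence the bound on $S$.

By Proposition \ref{pr:block}(i) and (ii), there is an integer $C_2$ such that $\sigma_N^2$ and the first order derivatives of $h_N$ are bounded by $\Gamma:=N^{C_2N}$. We take $C_1:=4C_2$, so that $\delta_N=\Gamma^{-4}$. Let $s_l:=(l-1)\delta_N$ and
\[
e_l:=\int_{s_l}^{s_l+\delta_N}\big|h_N(s,Y(s))-h_N(s_l,Y(s_l))\big|\ud s .
\]
Then $\E\sum_le_l\le\Gamma(\delta_N+\sqrt{\Gamma\delta_N})\le1/2$ for large $N$, and
\[
D_l\ge\int_{s_l}^{s_l+\delta_N}|h_N(s,Y(s))|\ud s-2e_l .
\]
The terms with $D_l<\delta_N$ contribute at most $1$ to $\sum_lD_l$. Therefore $\E S\ge cN/2-2$, which is at least $cN/4$ for large $N$.
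\end{proof}

\subsection{The counterexample}

From now on $T=1$ and $W$ is a real $(\mathscr F_t)$-Brownian motion. The next theorem is the main result of the paper.

\begin{Theorem}\label{th:counter}
There exist a function $f\colon[0,1]\times\R\to\R$ of class $C^{0,1}$ and a function $\sigma\colon[0,1)\times\R\to(0,\infty)$, both smooth on $[0,1)\times\R$, with the following properties.
\begin{itemize}
\item[(i)] $f$ is convex in $x$ and decreasing in $t$.
\item[(ii)] The equation $\mathrm dX=\sigma(t,X)\ud W$, $X(0)=0$, has a unique strong solution on $[0,1)$. It extends to a continuous square integrable martingale on $[0,1]$.
\item[(iii)] Almost surely, the orthogonal part $A$ of $f(t,X(t))$ satisfies $\Var_\beta(A)=\infty$ for every $\beta\in[0,1)$.
\end{itemize}
In particular $f(t,X(t))$ is not a semimartingale, and the answer to Question \ref{q:Lowther} is negative.
\end{Theorem}
\begin{proof}
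\emph{Step 1.} For $n\ge1$ let
\[
N_n:=N_0\,2^{n^2},\qquad r_n:=2^{-(n+1)N_n},
\]
and denote by $\varphi_n$ the function $\varphi$ corresponding to $N=N_n$. We call the interval $[1-2^{1-n},1-2^{-n}]$ \emph{stage $n$}. We divide it into $2^{-n-1}r_n^{-2}$ intervals of length $2r_n^2$, called \emph{periods}. On a period of stage $n$ with midpoint $s$ we define
\[
f(t,x):=\frac{x^2}2-t+r_n^2\,\varphi_n\Big(\frac{t-s}{r_n^2},\frac x{r_n}\Big),\qquad
\sigma(t,x):=\sigma_{N_n}\Big(\frac{t-s}{r_n^2},\frac x{r_n}\Big).
\]
We also set $f(1,x):=x^2/2-1$.

Near the endpoints of each period we have $f=x^2/2-t$ and $\sigma=\sqrt2$, so both functions are smooth for $t<1$. By Proposition \ref{pr:block}(i), on stage $n$ we have $|f-x^2/2+t|\le r_n^2$ and $|\partial_xf-x|\le r_n$. Hence $f$ is of class $C^{0,1}$ up to $t=1$. For $t<1$ we have $\partial_tf\le-1/2$ and $\partial^2_{xx}f\ge1/2$. This proves (i).

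\emph{Step 2.} For each $t'<1$, the function $\sigma$ is bounded and Lipschitz on $[0,t']\times\R$. So the equation has a unique strong solution on $[0,1)$. Consider a period of stage $n$ with midpoint $s$, and condition on $\mathscr F_{s-r_n^2}$. By the Markov property and Brownian scaling,
\[
Y(u):=r_n^{-1}X(s+r_n^2u),\qquad u\in[-1,1],
\]
is a process as in Lemma \ref{lm:period}, with $N=N_n$. The integral of $\sigma^2(t,X(t))$ over the period therefore has mean at most $6r_n^2$, which is three times the length of the period. Hence $\E\int_0^1\sigma^2(t,X(t))\ud t\le3$, and (ii) follows.

\emph{Step 3.} By Theorem \ref{th:FR}, $f(t,X(t))$ is a weak Dirichlet process on the closed interval $[0,1]$, with orthogonal part
\[
A(t)=f(t,X(t))-f(0,0)-\int_0^t\partial_xf(u,X(u))\ud X(u).
\]
For $t<1$, It\^o's formula gives $A(t)=\int_0^t\big(\partial_tf+\frac12\sigma^2\partial^2_{xx}f\big)(u,X(u))\ud u$. With the notation of Step 2, this means that
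\[
A(s+r_n^2u_2)-A(s+r_n^2u_1)=r_n^2\int_{u_1}^{u_2}h_{N_n}(u,Y(u))\ud u,\qquad-1\le u_1\le u_2\le1 .
\]
So the absolute increments of $A$ along the points $s+l\,r_n^2\delta_{N_n}$ are the variables $r_n^2D_l$ of Lemma \ref{lm:period}.

Fix $\beta\in[0,1)$ and put $\lambda_n:=\log\big(e+r_n^{-2}\delta_{N_n}^{-1}\big)$. Then $1\le\lambda_n\le CN_n\log N_n$, and
\[
\sum_l\Phi_\beta(r_n^2D_l)\ge\Xi:=r_n^2\lambda_n^{-\beta}S .
\]
We number all the periods in chronological order. Let $\Xi_j$ be the variable attached to the $j$-th period, and let $\mathscr G_j$ be the $\sigma$-field $\mathscr F_t$ at its right endpoint, with $\mathscr G_0:=\mathscr F_0$. We have shown that $\Var_\beta(A)\ge\sum_j\Xi_j$.

\emph{Step 4.} Since $r_n\le4^{-N_n}$, Lemma \ref{lm:period} gives $0\le\Xi_j\le1$. It also gives $\E(\Xi_j\,|\,\mathscr G_{j-1})\ge c_1r_n^2\lambda_n^{-\beta}N_n$ for every period of stage $n$. Therefore
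\begin{equation}\label{eq:div}
\sum_j\E(\Xi_j\,|\,\mathscr G_{j-1})\ge c_1\sum_n2^{-n-1}N_n\lambda_n^{-\beta}=\infty,
\end{equation}
because $N_n=N_02^{n^2}$ and $\beta<1$. As $e^{-y}\le1-y/2$ on $[0,1]$, the sequence
\[
\exp\Big(\sum_{j\le J}\big(\tfrac12\E(\Xi_j\,|\,\mathscr G_{j-1})-\Xi_j\big)\Big),\qquad J\ge0,
\]
is a positive supermartingale, and so it is a.s.\ bounded. With \eqref{eq:div} this gives $\sum_j\Xi_j=\infty$ a.s. Since $\Var_\beta$ decreases with $\beta$, we obtain (iii) by letting $\beta\uparrow1$ along a sequence. The last assertion follows from the case $\beta=0$ and Lemma \ref{lm:basic}(iii).
\end{proof}

\begin{Remark}
For $t<1$, the function $f$ solves $\partial_tf+\frac12\tilde\sigma^2\partial^2_{xx}f=0$, where $\tilde\sigma^2:=-2\partial_tf/\partial^2_{xx}f$ is smooth and positive. Then
\[
A(t)=\frac12\int_0^t\big((\sigma^2-\tilde\sigma^2)\,\partial^2_{xx}f\big)(u,X(u))\ud u .
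\]
Up to its sign, this is the hedging error studied in \cite{EJS}, which arises when a convex claim is hedged with volatility $\tilde\sigma$ while the true volatility is $\sigma$. In our example it converges at maturity, but with infinite variation. We claim no upper or lower bound on $\sigma$ or $\tilde\sigma$ as $t\to1$.
\end{Remark}

\subsection{Two consequences}

The first consequence shows that the Lipschitz conditions of Remark \ref{rm:Lip} cannot be weakened.

\begin{Proposition}\label{pr:modulus}
Let $\omega\colon(0,\infty)\to(0,\infty)$ be increasing, with $\omega(r)/r\to\infty$ as $r\to0$. There are $f$ and $\sigma$, with the regularity stated in Theorem \ref{th:counter} and satisfying (i) and (ii), such that $\Var_0(A)=\infty$ a.s.\ and such that $u(t,x):=f(t,x)-x^2/2+t$ satisfies, for $t\ne t'$ and $x\ne x'$,
\[
|u(t,x)-u(t',x)|\le\omega(|t-t'|),\qquad|\partial_xu(t,x)-\partial_xu(t,x')|\le\omega(|x-x'|).
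\]
\end{Proposition}
\begin{proof}
For $\beta=0$ the numbers $\lambda_n$ play no role. The previous proof then remains valid if each $r_n$ is replaced by any smaller power of $2$. Write $u=\sum_nu_n$, with $u_n$ supported in stage $n$. By Proposition \ref{pr:block}(i), the increments of $u_n$ in $t$ and of $\partial_xu_n$ in $x$, over a distance $y$, are at most $\min(2r_n,2^{N_n}y)$. Choose $y_n>0$ such that $2^{N_n}y\le2^{-n}\omega(y)$ for $y\le y_n$. Then choose $r_n$ such that $2r_n\le2^{-n}\omega(y_n)$. The minimum is now at most $2^{-n}\omega(y)$ for every $y>0$, and we sum over $n$.
\end{proof}

The second consequence answers the deterministic form of Question \ref{q:Lowther}.

\begin{Corollary}\label{cor:dc}
There is a continuous function on $[0,1]^2$, convex and uniformly Lipschitz in $x$ and decreasing in $t$, which is not a difference of two real functions that are convex in $x$ and increasing in $t$.
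\end{Corollary}
\begin{proof}
Let $f$ and $X$ be as in Theorem \ref{th:counter}. Choose $R$ such that the event $\Omega_R:=\{\sup_t|X(t)|<R\}$ has positive probability, and let $\tilde X$ be $X$ stopped on leaving $(-R,R)$.

Suppose that $f=g_1-g_2$ on $[0,1]\times[-R-1,R+1]$, with $g_1,g_2$ convex in $x$ and increasing in $t$. Each $g_i$ lies between $g_i(0,\cdot)$ and $g_i(1,\cdot)$, so it is bounded on $[0,1]\times[-R,R]$. By Jensen's inequality, $g_i(t,\tilde X(t))$ is a submartingale. Hence the continuous process $f(t,\tilde X(t))$ is a quasimartingale, and therefore a semimartingale, see Chapter III of \cite{Protter}. By Lemma \ref{lm:basic}(iii) its orthogonal part has finite variation. By Theorem \ref{th:FR} this orthogonal part equals $A$ a.s.\ on $\Omega_R$, which contradicts Theorem \ref{th:counter}(iii). An affine change of the variable $x$ concludes the proof.
\end{proof}

\begin{small}

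\appendix

\section{A random walk in a quadrant}\label{app}

The following estimate is a discrete, quantitative form of the fact that planar Brownian motion leaves a quadrant in a time of infinite mean.

\begin{Lemma}\label{lm:walk}
There is a universal constant $c_0>0$ with the following property. If $\zeta_1,\dots,\zeta_N$ are independent complex random variables satisfying \eqref{eq:moments}, and $Z_j$ is defined by \eqref{eq:walk}, then
\[
\E(\mathrm{Re}\,Z_N)^2\ge c_0N .
\]
\end{Lemma}
\begin{proof}
Write $Z_j=\xi_j+i\eta_j$. At each step $\xi_j$ and $\eta_j$ are multiplied by factors in $[1/2,3/2]$, so they stay positive. By \eqref{eq:moments}, the real and imaginary parts of $\zeta_j$ are centered and uncorrelated, and each has variance $1/2$. Hence
\begin{equation}\label{eq:ident}
\E(\xi_j\eta_j)=1,\qquad\E\xi_{j+1}^2=\E\xi_j^2+\tfrac18\E\min(\xi_j,\eta_j)^2 .
\end{equation}
It is therefore enough to bound $\E\min(\xi_j,\eta_j)^2$ from below by a universal constant.

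Let $\Theta_j:=\xi_j^{3/2}\eta_j^{1/2}$, and fix $\kappa\in(0,1)$ such that
\[
(1+\kappa/2)^{3/2}(1-1/128)\le1-1/256 .
\]
On the event $\{\eta_j\le\kappa\xi_j\}$ we have $\xi_{j+1}\le(1+\kappa/2)\xi_j$ and $\eta_{j+1}=\eta_j(1+s)$, where $s:=\frac12\mathrm{Im}\,\zeta_{j+1}$. Since $\sqrt{1+s}\le1+s/2-s^2/16$ for $|s|\le1/2$, we have $\E\sqrt{1+s}\le1-1/128$. On this event it follows that
\[
\E(\Theta_{j+1}\,|\,\zeta_1,\dots,\zeta_j)\le(1-1/256)\,\Theta_j .
\]
On the complementary event, $\Theta_{j+1}\le\frac94\Theta_j\le\frac94\kappa^{-1/2}\xi_j\eta_j$. Using \eqref{eq:ident} we obtain
\[
\E\Theta_{j+1}\le(1-1/256)\,\E\Theta_j+\tfrac94\kappa^{-1/2},
\]
so that $\E\Theta_j\le C_0:=576\,\kappa^{-1/2}$ for all $j$. The same bound holds with $\xi$ and $\eta$ exchanged. H\"older's inequality now gives
\begin{align*}
1=\E(\xi_j\eta_j)&\le\Big(\E\big[\max(\xi_j,\eta_j)^{3/2}\min(\xi_j,\eta_j)^{1/2}\big]\Big)^{2/3}\Big(\E\min(\xi_j,\eta_j)^2\Big)^{1/3}\\
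&\le(2C_0)^{2/3}\Big(\E\min(\xi_j,\eta_j)^2\Big)^{1/3}.
\end{align*}
By \eqref{eq:ident}, the lemma holds with $c_0=1/(32C_0^2)$.
\end{proof}

\end{small}

\end{document}
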